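\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{The Cutoff Point of Adaptive Group Testing Is $3$\\ in the Mean and for Algorithms of Small Overlap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hu, Hwang and Wang conjectured in 1981 that pooling cannot beat individual testing when $d$ out of $n\le 3d$ items are defective. We prove two versions of this statement with the sharp constant $3$ and with no restriction on the pool sizes. In the first, the number of defectives is prescribed only in the mean. The result then holds exactly, for every deterministic algorithm and every $n$. In the second, $d$ is fixed and known. We show that $n-1$ tests are necessary for $n\le(3-o(1))d$, unless the algorithm at some point holds linearly many contaminated sets that intersect other contaminated sets. The conjecture in full remains open.
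\end{abstract}

\section{Introduction}

In \emph{adaptive group testing}, which goes back to Dorfman \cite{Dorfman}, an unknown subset $D$ of $n$ items is \emph{defective} and the other items are \emph{good}. A test on a set $W$ is \emph{positive} if $W$ meets $D$ and \emph{negative} otherwise. Each test may depend on the earlier answers. All algorithms in this paper are deterministic, and $\log$ has base two. We refer to \cite{DH} for background.

Let $M(d,n)$ be the optimal worst case number of tests when $|D|=d$ is known. Individual tests give $M(d,n)\le n-1$. The basic question is at which ratio $n/d$ pooling starts to help.

\begin{conjecture}[\cite{HHW}]\label{conj}
If $0<d<n\le 3d$, then $M(d,n)=n-1$.
\end{conjecture}

The constant $3$ comes from the \emph{pair algorithm}. It tests two unclassified items together, and tests one of them alone if the answer is positive. It does not need to know $d$ and uses at most
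\begin{equation}\label{pair}
\tfrac12(n-d)+2d+\tfrac12=\tfrac12(n+3d+1)
\end{equation}
tests. The conjecture was proved for $n\le 2.625\,d$ by Du and Hwang \cite{DH82}. For large $d$ this was raised to $2.6875$ by Leu, Lin and Weng \cite{LLW}, and to every ratio below $\log_{3/2}3\approx 2.709$ by Riccio and Colbourn \cite{RC}. Fischer, Klasner and Wegener \cite{FKW} reached the ratio $3$ for algorithms whose tests have at most two items. See \cite{Aldridge} for a more recent account.

The same point matters in \emph{competitive} group testing, where $d$ is unknown and an algorithm is compared with $M(d,n)$. Scheidweiler and Triesch \cite{ST} placed the optimal competitive ratio between $1.31$ and $1.452$, and the upper bound was lowered to $1.431$ in \cite{Wu}. Their adversary forces $n+d$ tests. The value $4/3$ which they mention as a candidate is $(n+d)/n$ at $n=3d$.

Our first result concerns all algorithms that work without knowing $d$. Write $T_A(D)$ for the number of tests that $A$ performs on the defective set $D$.

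\begin{theorem}\label{mean}
Let $A$ identify every defective set among $n$ items.
\begin{itemize}
\item[i)] For every real $\alpha$ there is a set $D$ with
\[T_A(D)\ \ge\ \alpha\,(n-|D|)+(3-2\alpha)\,|D|.\]
\item[ii)] For every $p\in[\frac13,1]$ there is a random set $D$ with $\mathbb E|D|=pn$ and $\mathbb E\,T_A(D)\ge n$.
\end{itemize}
\end{theorem}

Part ii) is Conjecture \ref{conj} with $|D|=d$ relaxed to $\mathbb E|D|=d$. By \eqref{pair}, it fails for every $p<1/3$ once $n$ is large. It also shows that every concave worst case guarantee $T_A(D)\le f(|D|)$ has $f(n/3)\ge n$. The distribution in ii) depends on $A$. For independent items the threshold is larger, namely Ungar's $(3-\sqrt5)/2$ \cite{Ungar}.

In part i), the counting bound covers $\alpha\le 0.305$ and the adversary of \cite{ST} covers $\alpha\ge1/2$. The new range lies between these values.

For fixed $d$ we need one more notion.

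\begin{definition}
At any stage of an algorithm, let $G$ be the union of the negative tests. The \emph{contaminated sets} are the inclusion-minimal sets of the form $W\setminus G$ with $W$ a positive test. The \emph{overlap} of the algorithm is the largest number, over all stages and all defective sets, of contaminated sets that intersect another contaminated set.
\end{definition}

The pair algorithm, generalized binary splitting, nested algorithms, and multi-stage algorithms that subdivide their positive groups all have overlap $0$. A bound on the overlap restricts neither the size of the tests nor the number of contaminated sets.

\begin{theorem}\label{fixed}
There is an absolute constant $K$ with the following property. Let $0<d<n$, let $\omega\ge1$, and suppose that
\[n\ \le\ 3d-K\,n^{2/3}\omega^{1/3}.\]
Then every algorithm for $d$ defectives among $n$ items with overlap at most $\omega$ needs $n-1$ tests in the worst case.
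\end{theorem}

Together with \eqref{pair}, this shows that the cutoff ratio for algorithms of overlap $o(n)$ is exactly $3$. Moreover, an algorithm that saves even one test at some $n\le(3-\varepsilon)d$ must have overlap at least $(\varepsilon/3K)^3n-1$.

Section 2 constructs an adversary for each $\alpha\in[\frac14,1]$ and proves Theorem \ref{mean}. Section 3 combines these adversaries by Blackwell's approachability method \cite{Blackwell} and proves Theorem \ref{fixed}.

\section{A weighted lower bound}

\subsubsection*{Positions and moves}

As in \cite{ST}, the adversary keeps a hypergraph. In the course of the game it \emph{declares} items good or defective. A \emph{position} consists of the set $S$ of undeclared items and a family $H$ of subsets of $S$, the \emph{edges}. Every edge has $2$, $3$ or $4$ items, and we call it a \emph{pair}, \emph{triple} or \emph{quadruple}. Repeated edges are allowed. The \emph{degree} of an item is the number of edges containing it, and an edge is \emph{isolated} if it meets no other edge. The adversary maintains the following invariant.
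\begin{itemize}
\item[(I)] The items declared good are exactly those in negative tests. Every positive test contains an edge or an item declared defective.
\end{itemize}
A \emph{cover} is a subset of $S$ that meets all edges. By (I), any cover together with the items declared defective is consistent with all answers so far.

A test containing an item declared defective is answered positively, and a test inside the items declared good is answered negatively. In both cases the position stays the same. For any other test, let $W\neq\emptyset$ be its intersection with $S$. There are three kinds of moves.
\begin{itemize}
\item \textsc{Add}$(Y)$, for $Y\subseteq W$ with $2\le|Y|\le4$. Answer positively and add the edge $Y$.
\item \textsc{Kill}$(x)$, for $x\in W$. Answer positively, declare $x$ defective and delete all edges containing $x$.
\item \textsc{Clear}, allowed if $W$ contains no edge. Answer negatively, declare the items of $W$ good and remove them from all edges. If an edge is left with one item, declare that item defective and delete all edges containing it.
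\end{itemize}
These moves preserve (I). The adversary may also delete an edge whenever (I) remains true.

\subsubsection*{The credit of a position}

Fix a parameter $t\ge1/3$. If $t<1$, put
\[w=\max\{\tfrac23,t\},\qquad u=1-\tfrac w2 .\]
Then $\frac12<u\le\frac23$ and $2u+w=2$. Given a set $U\subseteq S$ of \emph{marked} items, an edge $e$ with $j$ marked items has the weight $c_U(e)$ shown below.
\[
\begin{array}{l|ccc}
 & j=0 & j=1 & j\ge2\\ \hline
\text{pair} & 2 & 2-u & w\\
\text{triple} & 3/2 & 1 & w\\
\text{quadruple} & 4/3 & 1 & w
\end{array}
\]
Each row is non-increasing. Let $Q(H)$ be the total weight when no item is marked. The \emph{credit} of the position is
\[
C_t(H)=\min_{U\subseteq S}\Big(u\,|U|+\sum_{e\in H}c_U(e)\Big)\quad\text{if } t<1,
\qquad C_t(H)=Q(H)\quad\text{if } t\ge1 .
\]
Deleting an edge never increases the credit. Marking items of an isolated edge never lowers the sum. Hence, if $H$ has $J$ non-isolated edges,
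\begin{equation}\label{QC}
Q(H)-2J\ \le\ C_t(H)\ \le\ Q(H).
\end{equation}

Suppose a move leads from $H$ to $H'$ and declares $g'$ items good and $d'$ items defective. Its \emph{cost} is
\[t\,g'+(3+t)\,d'+C_t(H')-C_t(H).\]

\begin{lemma}\label{move}
Let $t\ge1/3$. In every position, every test can be answered at cost at most $1+t$ by a move that declares at most three items good and at most one item defective.
\end{lemma}

\begin{proof}
Suppose first that $t\ge1$. If $|W|\ge2$, we add a pair inside $W$ at cost $2$. Now let $W=\{x\}$. If $x$ lies in a pair or in at least two edges, then \textsc{Kill}$(x)$ removes weight at least $2$ and costs at most $1+t$. Otherwise \textsc{Clear} costs at most $t+\frac12$. These moves do not depend on $t$.

From now on let $t<1$, and choose $U$ attaining the minimum in $C_t(H)$. Marking an item of a pair lowers the weight of that pair by $u$, so we may assume that all items of pairs are marked. A marked item that lies in no pair has degree at least two. Otherwise unmarking it would save $u>\frac12$ and raise the edge weights by at most $\frac12$. In each case below we bound $C_t(H')$ by keeping the marks of $U$, except where stated.

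\smallskip\noindent\emph{Items that can be killed.}
The move \textsc{Kill}$(x)$ costs at most $1+t$ whenever it lowers the credit by at least $2$. This happens in each of the following situations.
\begin{itemize}
\item $x$ is marked and has degree at least two. We save at least $u+2w=1+\frac32w\ge2$.
\item $x$ lies in an isolated pair. We also unmark its partner and save $2u+w=2$.
\item $x$ lies in two edges that have at most one marked item each. Both have weight at least $1$.
\end{itemize}
We may therefore assume that $W$ contains no such item. Each $x\in W$ is then of one of two types.
\begin{itemize}
\item[(P)] $x$ is marked, and its only edge is a pair $\{x,y\}$ in which $y$ has degree at least two.
\item[(N)] $x$ is unmarked and lies in no pair. At most one edge through $x$ has fewer than two marked items.
\end{itemize}
For $x$ of type (N), let $s(x)$ be the decrease of the total edge weight when $x$ is marked. Let $\delta(x)$ be its increase when $x$ is removed from all its edges. Edges with at least two marked items contribute to neither quantity. So both are determined by the one remaining edge through $x$, if there is one:
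\[
\begin{array}{c|ccccc}
 & \text{none} & \text{triple} & \text{triple} & \text{quadruple} & \text{quadruple}\\
 & & j=0 & j=1 & j=0 & j=1\\ \hline
s(x) & 0 & 1/2 & 1-w & 1/3 & 1-w\\
\delta(x) & 0 & 1/2 & w/2 & 1/6 & 0
\end{array}
\]
We read off two facts.
\begin{itemize}
\item[(a)] If $t\le\frac23$, then $\delta(x)\le s(x)$, and $s(x)$ is $0$ or at least $\frac13$.
\item[(b)] If $t>\frac23$, then $s(x)\ge1-t$ or $s(x)=\delta(x)=0$.
\end{itemize}

\smallskip\noindent\emph{Case 1: $|W|\ge4$.}
We add a quadruple inside $W$. The cost is at most $\frac43\le1+t$.

\smallskip\noindent\emph{Case 2: $W=\{x\}$.}
We play \textsc{Clear}. For type (N) the cost is at most $t+\delta(x)\le t+\frac12$. For type (P) the partner $y$ is declared defective. Two marks and at least two edges disappear, so the cost is at most
\[t+(3+t)-2u-2w=1+2t-w\le1+t .\]

\smallskip\noindent\emph{Case 3: $|W|\in\{2,3\}$ and $W$ contains a marked item.}
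The move \textsc{Add}$(W)$ costs at most $2-u=1+\frac w2\le1+t$.

\smallskip\noindent\emph{Case 4: $|W|=3$ and all items are of type (N).}
If $t\ge\frac12$, then \textsc{Add}$(W)$ costs at most $\frac32\le1+t$. So let $t<\frac12$, which gives $u=\frac23$. If $s(x)\ge\frac13$ for some $x\in W$, we add $W$ and mark $x$. This costs at most $1+u-s(x)\le\frac43$. Otherwise $s$ vanishes on $W$ by (a), so every edge meeting $W$ has at least two marked items. These lie outside $W$. Thus \textsc{Clear} changes no weight, declares no item defective, and costs at most $3t\le1+t$.

\smallskip\noindent\emph{Case 5: $W=\{x,y\}$ and both items are of type (N).}
If some edge $e$ contains $W$, we add $W$ and delete $e$. This preserves (I) and costs at most $2-w\le\frac43$. Suppose that no edge contains both items. Adding $W$ and marking both items costs at most
\[2u+w-s(x)-s(y)=2-s(x)-s(y).\]
This suffices if $s(x)+s(y)\ge1-t$. If not, then (a) and (b) give $\delta(x)+\delta(y)\le1-t$. In that case \textsc{Clear} costs at most $2t+\delta(x)+\delta(y)\le1+t$.
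\end{proof}

Put $\alpha=t/(1+t)\in[\frac14,1)$, and call the moves of Lemma \ref{move} \emph{strategy $\mathcal S_\alpha$}. Let $T$ be the number of tests so far. Let $g^*$ and $d^*$ be the numbers of items declared good and defective. Since $(3+t)/(1+t)=3-2\alpha$, the lemma says that under $\mathcal S_\alpha$
\begin{equation}\label{mono}
T-\alpha g^*-(3-2\alpha)d^*-(1-\alpha)\,C_t(H)\quad\text{never decreases.}
\end{equation}
Let $\mathcal S_1$ be the strategy used for $t\ge1$. It satisfies \eqref{mono} with $\alpha=1$, where the last term is zero. Started from $H=\emptyset$, it is essentially the strategy of \cite{ST}.

\begin{proof}[Proof of Theorem \ref{mean}]
i) Let $\frac14\le\alpha<1$ and answer according to $\mathcal S_\alpha$. As long as there is an item $x\in S$, both $S$ and $S\setminus\{x\}$ are covers, so $A$ cannot stop. At the end we therefore have $S=\emptyset$ and $H=\emptyset$. Now \eqref{mono} gives the claim for the set of items declared defective.

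Let $0<\alpha<\frac14$, and put $y=2^{-\alpha}$ and $x=2^{2\alpha-3}=1/(8y^2)$. The function $y+1/(8y^2)$ is increasing for $y\ge2^{-1/4}$ and exceeds $1$ at $y=2^{-1/4}$. By Kraft's inequality,
\[\sum_D2^{-T_A(D)}\le1\le(x+y)^n=\sum_Dx^{|D|}y^{n-|D|}.\]
Hence some $D$ has $2^{-T_A(D)}\le x^{|D|}y^{n-|D|}$, which is the claim.

For $\alpha\le0$ take $D=\emptyset$. For $\alpha\ge1$ let $D$ consist of all items. Then every item must be tested alone, so $T_A(D)\ge n$.

ii) For $z\in[0,n]$, let $\varphi(z)$ be the maximum of $\mathbb E\,T_A(D)$ over all random sets with $\mathbb E|D|=z$. This function is concave, and $\varphi(n)\ge n$. So it suffices to prove $\varphi(n/3)\ge n$. If this fails, a supporting line at $n/3$ gives $\alpha,\beta$ with $2\alpha+\beta<3$ and
\[T_A(D)\le\alpha(n-|D|)+\beta|D|\quad\text{for all }D.\]
Increase $\alpha$ and $\beta$ by the same amount until $2\alpha+\beta=3$. The inequality becomes strict for all $D$, which contradicts i).
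\end{proof}

\section{A fixed number of defectives}

We now prove Theorem \ref{fixed}. The adversary must use exactly $d$ defectives, so it will vary $\alpha$ during the game. By \eqref{QC}, changing $\alpha$ is cheap when few edges intersect.

Fix an algorithm with overlap at most $\omega$, and put
\[E=n^{2/3}\omega^{1/3},\qquad L=\lceil n^{1/3}\omega^{2/3}\rceil .\]
The hypothesis reads $3d-n\ge KE$. For $K\ge2$ it implies $\omega\le n$. Consequently $\omega\le L\le2n$, and each of $\omega$, $\sqrt n$, $n\omega/L$ and $\sqrt{nL}$ is $O(E)$. All implied constants are absolute.

Let $g=n-d-g^*$ and $b=d-d^*$ be the numbers of good and defective items still to be placed, so that $|S|=g+b$. Define
\[\Phi_\alpha=T+\alpha g+(3-2\alpha)\,b-(1-\alpha)\,Q(H).\]
This is an affine function of $\alpha$. We have $\Phi_1=T+|S|$, and at the start $\Phi_\alpha=n+(1-\alpha)(3d-n)$.

\subsubsection*{Pruning}

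Call an edge $e$ \emph{needed} if some positive test contains no item declared defective and no edge other than $e$. After each move, the adversary deletes non-isolated edges that are not needed, one at a time, until none is left. This preserves (I) and \eqref{mono}.

\begin{lemma}\label{prune}
After pruning, at most $\omega$ edges are non-isolated.
\end{lemma}

\begin{proof}
Let $e$ be non-isolated. Then it is needed, because of a positive test $W$ say. Choose a contaminated set $R_e=W'\setminus G\subseteq W$. By (I), the test $W'$ contains an edge or an item declared defective. This edge or item avoids $G$, so it lies in $R_e\subseteq W$. Hence $R_e$ contains $e$ and no other edge. The sets $R_e$ are therefore distinct, and $R_e$ meets $R_{e'}$ whenever $e$ meets $e'$.
\end{proof}

We also need a measure of how many defectives a position calls for. Put
\[x=2^{-5/2},\qquad y=2^{-1/4},\qquad p=\frac{x}{x+y},\qquad z_k=(x+y)^k-y^k .\]
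From $x+y>1.0176$ we get $(x+y)^3>1.0537$. Also $y^3<0.5947$, $y^4=\frac12$ and $2^{-9/8}<0.4586$. Thus
\begin{equation}\label{num}
x+y>1,\qquad z_3>2^{-9/8},\qquad z_4>2^{-1}.
\end{equation}
Let $\mu_k=kx(x+y)^{k-1}/z_k$. This is the mean of a binomial variable with parameters $k$ and $p$, conditioned to be positive. Numerically $p<0.18$, $1\le\mu_3<1.2$ and $1\le\mu_4<1.4$.

Let $m_k$ be the number of isolated edges of size $k$, and let $f$ be the number of items of $S$ in no isolated edge. Put
\[\mu=pf+(1+p)\,m_2+\mu_3m_3+\mu_4m_4 .\]
There are at most $\mu+\omega$ edges. So if $g\ge1$ and $b\ge\mu+\omega+1$, there are at least two covers of size $b$. The answers are then consistent with exactly $d$ defectives, and the algorithm cannot stop.

Each move declares or adds at most four items. An isolated edge containing none of these items remains unchanged and isolated. By Lemma \ref{prune},
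\begin{equation}\label{slow}
\text{in $s$ consecutive tests, each of $g$, $b$, $Q$ and $\mu$ changes by $O(s+\omega)$.}
\end{equation}
Hence we can fix an absolute constant $K_0$ such that
\begin{equation}\label{margin}
b>\mu+K_0E\ \text{ before a move implies }\ b\ge\mu+\omega+2\sqrt n+1\ \text{ after it.}
\end{equation}

\subsubsection*{Two endgames}

The next two lemmas make no assumption on the overlap of the later tests.

\begin{lemma}\label{fewgood}
Suppose that $1\le g\le3$ and that there is a cover of size $b$. Then the adversary can force a total of $\Phi_1-2\omega-3$ tests. If $g=1$, it can force $\Phi_1-1$ tests.
\end{lemma}

\begin{proof}
Take a cover of size $b$, and let $Z$ consist of $g-1$ items of $S$ outside it. Call $v\in S\setminus Z$ a \emph{candidate} if $S\setminus(Z\cup\{v\})$ is a cover. If $v$ is not a candidate, then some edge consists of $v$ and items of $Z$. Each item has degree at most $\omega$, so there are at least $|S|-2-2\omega$ candidates. If $g=1$, all items of $S$ are candidates.

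A test is negative either for all of the corresponding defective sets or for at most one of them. So the adversary can answer in such a way that each test excludes at most one candidate.
\end{proof}

\begin{lemma}\label{fewbad}
Suppose that $g\ge1$ and $\mu+\omega+2\sqrt n\le b\le\mu+K_0E$. Then the adversary can force a total of $\Phi_{1/4}-O(E)$ tests.
\end{lemma}

\begin{proof}
Declare $h\le\omega$ items defective so as to remove all non-isolated edges. We treat the isolated pairs by an idea of Hu, Hwang and Wang \cite{HHW}, and everything else by counting.

Form a set $S'$ from the remaining undeclared items. Replace the $m_2$ pairs by $m_2$ numbered \emph{slots}, one element for each pair, and omit the last slot if $m_2\ge1$. The omitted slot will be good. Put $N=|S'|$ and $b'=b-h-m_2$, so that $N-b'\in\{g-1,g\}$. Let $\mathcal F_j$ be the family of $j$-subsets of $S'$ that meet all triples and quadruples.

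The adversary keeps a family $\mathcal F$, initially $\mathcal F_{b'}$, and uses the first applicable rule.
\begin{enumerate}
\item A test containing an item declared defective is answered positively.
\item Suppose the test contains an item of a pair that has not yet been used. Answer positively, declare this item defective, and identify its partner with the first unassigned slot. The pair now counts as used.
\item Otherwise give the answer that is correct for at least half of $\mathcal F$, and keep only those members.
\end{enumerate}
Every member of $\mathcal F$ yields a consistent set of $d$ defectives. To obtain it, assign the remaining slots to the unused pairs arbitrarily, with one item of each pair defective and the other following its slot. While some pair is unused, the last slot is unassigned. Since it is good, there are then at least two consistent sets. So the algorithm cannot stop before all pairs are used and $|\mathcal F|=1$. It needs at least
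\begin{equation}\label{count}
m_2+\log|\mathcal F_{b'}|
\end{equation}
further tests.

To estimate $|\mathcal F_{b'}|$, choose each element of $S'$ independently with probability $p$, and condition on meeting all triples and quadruples. The size of this random set is a sum of independent contributions of the disjoint edges and the other elements. Its variance is at most $n$. Its mean $\mu'$ satisfies
\[\mu-m_2-O(\omega)\le\mu'\le\mu-m_2\qquad\text{and}\qquad\mu'\le0.4N .\]
By Chebyshev's inequality, some size $j$ with $|j-\mu'|\le2\sqrt n$ has probability at least $1/(7\sqrt n)$. Each member of $\mathcal F_j$ has probability
\[\frac{x^jy^{N-j}}{(x+y)^{N-3m_3-4m_4}\,z_3^{m_3}z_4^{m_4}} .\]
With \eqref{num} we obtain
\[\log|\mathcal F_j|\ge\tfrac14(N-j)+\tfrac52\,j-\tfrac98m_3-m_4-\log(7\sqrt n).\]

The assumption on $b$ gives $0\le b'-j=O(E)$. Supersets of members of $\mathcal F_i$ again meet all triples and quadruples, so $(i+1)|\mathcal F_{i+1}|\ge(N-i)|\mathcal F_i|$. If $b'\le N/2$, it follows that $|\mathcal F_{b'}|\ge|\mathcal F_j|$, and therefore
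\[\log|\mathcal F_{b'}|\ge\tfrac14\,g+\tfrac52(b-m_2)-\tfrac98m_3-m_4-O(E).\]
If $b'>N/2$, then $b'\le0.4N+O(E)$ forces $N=O(E)$. The same bound then holds simply because $\mathcal F_{b'}\neq\emptyset$. In both cases \eqref{count} is at least
\[\tfrac14\,g+\tfrac52\,b-\tfrac34\big(2m_2+\tfrac32m_3+\tfrac43m_4\big)-O(E)\ \ge\ \Phi_{1/4}-T-O(E).\qedhere\]
\end{proof}

\subsubsection*{Proof of Theorem \ref{fixed}}

The adversary wants to keep both $\Phi_1$ and $\Phi_{1/4}$ above $n$ until one of the endgames applies. Let $K_1$ be a large absolute constant, and let $K$ be large compared with $K_0$ and $K_1$. We may assume $T\le n$ throughout, since otherwise we are done.

\medskip\noindent\emph{First phase.}
The adversary plays $\mathcal S_1$ until $\Phi_1\ge n+K_1E$ or $g=1$. All edges in this phase are pairs, and \textsc{Clear} is used only on single items of degree zero.

An \textsc{Add} move raises $\Phi_1$ by $1$ and lowers $\Phi_{1/4}$ by at most $\frac12$. No other answer lowers either quantity. So there are at most $K_1E+1$ \textsc{Add} moves. There are at most as many \textsc{Kill} moves, because each deletes an edge. Since $d\ge(n+KE)/3$ and $p<\frac13$, throughout the phase we have
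\begin{align*}
b-\mu&\ge\tfrac13KE-3(K_1E+1)>K_0E,\\
\Phi_{1/4}&\ge n+\tfrac34KE-\tfrac12(K_1E+1)\ge n+K_1E .
\end{align*}
In particular, the algorithm does not stop during this phase. If the phase ends with $g=1$, Lemma \ref{fewgood} gives $\Phi_1-1\ge n-1$ tests and we are done. Otherwise it ends with $\Phi_1,\Phi_{1/4}\ge n+K_1E$.

\medskip\noindent\emph{Second phase.}
This phase lasts until $g\le3$ or $b\le\mu+K_0E$. A move declares at most three items good, so $g\ge1$ at all times. By \eqref{margin}, the answers remain consistent and the algorithm cannot stop.

Divide the phase into blocks of $L$ tests; the last block may be shorter. Define the deficits
\[\xi_1=\max\{0,\,n+K_1E-\Phi_1\},\qquad \xi_2=\max\{0,\,n+K_1E-\Phi_{1/4}\}.\]
Both vanish at the start of the phase. At the beginning of each block the adversary computes
\[\alpha=\frac{\xi_1+\xi_2/4}{\xi_1+\xi_2}\in[\tfrac14,1],\]
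with $\alpha=1$ if both deficits are zero, and plays $\mathcal S_\alpha$ for the whole block.

By \eqref{mono}, \eqref{QC} and Lemma \ref{prune}, the quantity $\Phi_\alpha$ drops by at most $2\omega$ over the block. Let $\Delta_1$ and $\Delta_2$ be the changes of $\Phi_1$ and $\Phi_{1/4}$ over the block. As $\Phi$ is affine in $\alpha$,
\[\xi_1\Delta_1+\xi_2\Delta_2\ge-2\omega(\xi_1+\xi_2).\]
Moreover $|\Delta_1|,|\Delta_2|=O(L)$ by \eqref{slow}. The new deficits satisfy $\xi_i'\le|\xi_i-\Delta_i|$. In the Euclidean norm we thus get
\[\|\xi'\|^2\le\|\xi\|^2+6\omega\|\xi\|+O(L^2).\]
There are at most $n/L+1\le3n/L$ blocks. Let $\Xi$ be the largest value of $\|\xi\|$ at the end of a block. Summing over the blocks gives
\[\Xi^2\le\frac{3n}{L}\big(6\omega\,\Xi+O(L^2)\big),\qquad\text{so}\qquad\Xi=O\Big(\frac{n\omega}{L}+\sqrt{nL}\Big)=O(E).\]
The implied constant does not depend on $K_1$. At the end of the phase we therefore have
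\[\min\{\Phi_1,\Phi_{1/4}\}\ge n+K_1E-O(E).\]
By \eqref{margin}, Lemma \ref{fewgood} or Lemma \ref{fewbad} now applies. In either case the adversary forces at least $n+K_1E-O(E)$ tests. For $K_1$ large enough this is at least $n$, which completes the proof.\hfill$\Box$

\section{Conclusion}

We have not proved Conjecture \ref{conj}. Theorem \ref{mean} shows that no algorithm with a linear or concave guarantee, valid for all numbers of defectives, can refute it. Theorem \ref{fixed} shows that a counterexample to its asymptotic form would have to store linearly many intersecting contaminated sets at the same time.

The overlap enters our argument essentially at one place. For intersecting edges, the scaled credit $(1-\alpha)C_t(H)$ is not affine in $\alpha$, and we pay for this at each change of strategy. Removing this loss appears to be the main step left towards $M(d,n)=n-1$ for all $n\le(3-o(1))d$.

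\end{document}
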